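\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathcal M}

\begin{document}
\title{Contention Resolution for Matchings Beyond One Half,\\ Without Vanishing Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sequential contention resolution for matchings in general simple graphs with arbitrary edge probabilities. We show that the edges of every input can be put in a random order, drawn in advance, under which the greedy algorithm selects each active edge with probability at least $0.50003$. The best previous guarantee we know of is $0.474$, even for offline schemes. Since no scheme can exceed $1/2$ when the order is uniformly random, choosing the order is strictly more powerful. Ma, MacRury and Nuti proved this separation when all edge probabilities tend to zero, and our result removes that assumption. It comes within $0.011$ of their upper bound $1-\ln(2-1/e)\approx0.510$.

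The main tool is a correlation inequality for random greedy matching which holds in the presence of short cycles. It bounds the negative correlation between two vertices being unmatched using only the edge probabilities at those two vertices. The inequality also gives a scheme for uniformly random order in which an edge of vanishing probability receives the optimal guarantee $1/2$, however large the other probabilities are.
\end{abstract}

\section{Introduction}

A platform which proposes matches one at a time, and must honor each proposal that is accepted, has to decide which proposals to make and when. A standard approach is to solve a linear program in which each participant is matched at most once in expectation, and then to round its solution as the responses come in. \emph{Contention resolution schemes} carry out this rounding \citep{CVZ,FSZ}, and their guarantees transfer to prophet inequalities, sequential pricing and stochastic probing \citep{LS,BGMS,PRSW}.

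An \emph{input} $(G,\bm x)$ is a finite simple graph $G=(V,E)$ with positive edge values that form a fractional matching:
\begin{equation}\label{eq:frac}
\sum_{e\in\partial(v)}x_e\le1\qquad\text{for all }v\in V.
\end{equation}
Here $\partial(v)$ is the set of edges at $v$. Each edge $e$ is \emph{active}, written $X_e=1$, independently with probability $x_e$. A scheme outputs a matching $\M$ of active edges. It is \emph{$c$-selectable} if $\Pr[e\in\M\mid X_e=1]\ge c$ for every edge of every input. A sequential scheme learns the states one by one, and must decide on each edge before seeing the next. There are three usual variants.
\begin{itemize}
\item \textbf{Adversarial order} (OCRS): an adversary fixes the order.
\item \textbf{Random order} (RCRS): the order is uniformly random.
\item \textbf{Free order} (FO-CRS): the scheme picks the order.
\end{itemize}
An \emph{offline} scheme sees all the states first. The \emph{greedy CRS} selects every active edge whose endpoints are both \emph{free}, meaning not yet matched.

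\citet{MMN} determined the best guarantees in two of these variants when $\max_e x_e\to0$. They are $1/2$ for random order and
\[
c^*:=1-\ln(2-1/e)=0.5101\ldots
\]
for free order. In that limit the active edges near any given edge form a tree, so its two endpoints behave independently. For general values this fails, since the endpoints can compete for common neighbors. The known guarantees for general graphs rose from $0.432$ \citep{BGMS,BZ} to $0.45$ \citep{PRSW} and then to $0.474$ \citep{MMG}. \citet{MMN} suggest starting from a scheme for vanishing values and correcting it for the large edges. We ask how much survives such a correction.
\begin{quote}
\emph{Can a contention resolution scheme reach $1/2$, or exceed it, on every input?}
\end{quote}

\subsection{Outline of Results}

Our main result answers this question, using the greedy CRS and a non-adaptive order.

\begin{theorem}\label{thm:main}
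For every input there is a distribution over orderings of the edges under which the greedy CRS satisfies $\Pr[e\in\M\mid X_e=1]\ge0.50003$ for all $e\in E$. In particular, there is a $0.50003$-selectable FO-CRS.
\end{theorem}

No RCRS is more than $1/2$-selectable \citep{MMG}. Theorem~\ref{thm:main} thus separates free order from random order with no assumption on the edge values. By the usual reduction \citep{FSZ,LS}, it also gives an order-selection prophet inequality for matchings in general graphs, with ratio above $1/2$ against the ex-ante relaxation.

The proof passes through two results which make the guarantees of the vanishing regime local. The first needs only the edge in question to be small.

\begin{theorem}\label{thm:rcrs}
There is an RCRS such that, on every input, each edge with $x_e\le0.51$ satisfies
\[
\Pr[e\in\M\mid X_e=1]=\frac12\cdot\frac{5+x_e}{5+4x_e}\ge\frac12-\frac3{10}x_e .
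\]
\end{theorem}

The second needs only the adjacent edges to be small.

\begin{theorem}\label{thm:lex}
For every input there is a distribution over orderings under which the greedy CRS satisfies, for each edge $e=uv$,
\[
\Pr[e\in\M\mid X_e=1]\ge c^*-0.9\sum_{f\in(\partial(u)\cup\partial(v))\setminus e}x_f^2\ \ge\ c^*-1.8\max_fx_f .
\]
\end{theorem}

Table~\ref{tab} places Theorem~\ref{thm:main} among the known bounds. We do not determine the optimal constant. In particular, we do not show that $c^*$ is attainable in free order, or $1/2$ in random order, on every input. Our schemes are defined in terms of their own matching probabilities, and we do not analyze the time needed to approximate these.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}\hline
Scheme & Lower bound & Upper bound\\\hline
OCRS & $0.3718$ [4] & $0.390$ [3]\\
RCRS & $0.474$ [2] & $0.5$ [2]\\
FO-CRS & $0.474$ [2] $\to\mathbf{0.50003}$ [\S\ref{sec:fo}] & $c^*\approx0.510$ [3]\\
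Offline & $0.474$ [2] $\to\mathbf{0.50003}$ [\S\ref{sec:fo}] & $\approx 0.544$ [1]\\\hline
\end{tabular}
\caption{Selectability on general simple graphs with general edge values. New bounds are in bold. [1] is \citet{KS}, [2] is \citet{MMG}, [3] is \citet{MMN}, and [4] is \citet{RCZZ}.}
\label{tab}
\end{table}

\paragraph{Further related work.}
\citet{NV} give an offline scheme with guarantee $0.509$ on bipartite graphs, and one with the optimal guarantee $\approx0.544$ for vanishing values. In adversarial order, \citet{ANN} obtain $(3-\sqrt5)/2$ on bipartite graphs from Gibbs distributions on matchings. \citet{RCZZ} treat general graphs by bounding the probability that two vertices are both free under a Gibbs distribution. Like us, they delete the two vertices to do so, and they finish by mixing two schemes. Their argument exchanges paths between independent Gibbs samples, an operation which does not preserve the law of a greedy matching. The constants $1/2$ and $c^*$ appear in the analysis of greedy matching on sparse random graphs by \citet{DFP}.

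\section{Technical Overview}

We describe the three steps to first order in the edge values. Later sections give the exact estimates.

\paragraph{The correlation inequality.}
Run greedy in random order, and fix non-adjacent vertices $u$ and $v$. Given the run on the graph without them, the probability that both stay free is a product $F_uF_v$. This differs from independence in two ways. First, deleting $v$ leaves more neighbors available to $u$. This effect is largest when $u$ and $v$ have the same neighbors. Second, $F_u$ and $F_v$ may be negatively correlated. A symmetrization argument bounds this effect by the variance of $\ln(F_u/F_v)$, which vanishes when the two vertices have the same neighbors and rates. So the two effects cannot both be at their worst. We bound the variance by deleting one vertex at a time, using the well-known fact that this changes a greedy matching along one alternating path (see, e.g., \citealp{TWZ}). In total, each edge $f$ at $u$ or $v$ costs a relative loss of about $0.588\,x_f^2$, and no other edge costs anything.

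\paragraph{RCRS positive result.}
We make each edge pay for the loss it causes, by selecting it as though its value were about $x_f-0.6\,x_f^2$. Its endpoints are then free often enough to cancel the loss. Attenuating large edges is an idea of \citet{BGMS}, also used by \citet{PRSW} and \citet{MMG}. We also prescribe the exact rate at which each edge is selected, following \citet{EFGT}, \citet{FTWWZ} and \citet{MM}. This stops errors from spreading through the graph.

\paragraph{FO-CRS positive results.}
After this attenuation, an edge of value $x$ falls short of $1/2$ by $0.3x$. In free order, however, an edge that would have been dropped can be postponed. This happens with probability at least $(3/5+2/3)x$. The first term is the attenuation. The second arises because a simple graph has only one edge between two vertices, and this edge never blocks itself. A postponed edge finds both endpoints free with probability at least $1/4$, so it recovers more than $0.31x$. This gives $1/2$.

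The scheme even leaves each edge a surplus proportional to $\sum_f x_f^2$ over adjacent edges $f$. The lexicographic order of \citet{MMN}, suitably attenuated, gives $c^*$ minus a multiple of the same sum. A mixture of the two therefore beats $1/2$ on every edge.

\section{A Correlation Inequality for Greedy Matching}\label{sec:corr}

Throughout this section, $K$ is a finite simple graph with a fractional matching $(z_f)$ satisfying $z_f\le2/5$. Each edge $f$ has an independent Poisson clock with a deterministic rate $r_f(s)\in[0,z_f]$ at time $s$. When an edge rings and its endpoints are free, it is selected. We run this process on subgraphs $H$ of $K$ with the same clocks, and write $S_s(H)$ for the set of free vertices of $H$ at time $s$. Absent edges have value and rate zero. Define
\[
\psi(z):=0.588z^2+0.21z^4 .
\]

\begin{theorem}\label{thm:corr}
Let $t\in[0,1]$, and let $u,v$ be distinct non-adjacent vertices, each of which lies in $S_t(K)$ with probability at least $1/2$. Then
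\[
\Pr[u,v\in S_t(K)]\ge\Pr[u\in S_t(K)]\,\Pr[v\in S_t(K)]\,\exp\Big(-t^2\sum_{f\in\partial(u)\cup\partial(v)}\psi(z_f)\Big).
\]
\end{theorem}

\subsection{Deleting a Vertex}

We begin with the alternating path property. It is deterministic, so it applies to greedy matching on any sequence of edges.

\begin{lemma}\label{lem:path}
Let $y$ be a vertex of $H$. At every time $s$, the sets $S_s(H)$ and $S_s(H-y)$ differ in exactly one vertex $d_y(s)$. This vertex starts at $y$, moves only along an edge that is ringing, and never revisits a vertex. It is free in the run on $H$ after an even number of moves, and free in the run on $H-y$ after an odd number. Its first move is along the edge that matches $y$ in $H$.
\end{lemma}

\begin{proof}
Use induction on the rings. If the current difference is $w$, the two runs treat a ring alike unless the edge is $ww'$ with $w'$ free in both. In that case the run in which $w$ is free selects $ww'$. From then on $w$ is free in neither run, and the new difference is $w'$, which is free only in the other run.
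\end{proof}

Let $\bm Z=(z_{ww'})$ be the weighted adjacency matrix of $K$. It is symmetric and non-negative with row sums at most $1$, so its operator norm is at most $1$. Counting sequences of rings in increasing time along a path gives
\begin{equation}\label{eq:moves}
\Pr[d_y(s)=w\text{ after exactly $j$ moves}]\le(\bm Z^j)_{yw}\,\frac{s^j}{j!}.
\end{equation}

We use the following standard form of the inequality of \citet{ES}.

\begin{lemma}\label{lem:es}
Let $W$ be a bounded function of finitely many independent variables. Let $B_1,\dots,B_n$ be sets of variables, with each variable in at least $k$ of them. If $W_i$ is a function of the variables outside $B_i$, then $\Var(W)\le\frac1k\sum_i\E[(W-W_i)^2]$.
\end{lemma}

\begin{proof}
Let $W=\sum_I\widehat W_I$ be the orthogonal (Hoeffding) decomposition over sets $I$ of variables. Then $\E[(W-W_i)^2]\ge\sum_{I:I\cap B_i\ne\emptyset}\E[\widehat W_I^2]$, and each non-empty $I$ meets at least $k$ of the sets $B_i$.
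\end{proof}

\begin{lemma}\label{lem:var}
Let $H\subseteq K$ and $t\le1$. For bounded deterministic functions $c_w$, let $W=\sum_w\int_0^tc_w(s)\one[w\in S_s(H)]\,ds$. Then
\[
\Var(W)\le0.61\,t\sum_w\int_0^tc_w(s)^2\,ds .
\]
\end{lemma}

\begin{proof}
Define $W_y$ in the same way from the run on $H-y$. Every clock belongs to the stars of two vertices, so Lemmas~\ref{lem:path} and~\ref{lem:es} give
\[
\Var(W)\le\frac12\sum_y\E[(W-W_y)^2]\le\frac12\sum_y\E\Big[\Big(\int_0^t|c_{d_y(s)}(s)|\,ds\Big)^2\Big].
\]
Fix $w$ and $s$, and count the vertices $y$ with $d_y(s)=w$. If there has been no move, then $y=w$ and $w$ is free in $H$. If there has been one move, then $y$ is the partner of $w$ in $H$. These two cases together give at most one vertex. By \eqref{eq:moves}, the expected count is therefore at most $n(s):=1+\sum_{j\ge2}s^j/j!=e^s-s$. By Cauchy--Schwarz,
\[
\Var(W)\le\frac12\Big(\int_0^tn\Big)\sum_y\E\int_0^t\frac{c_{d_y(s)}(s)^2}{n(s)}\,ds\le\frac12\Big(\int_0^tn\Big)\sum_w\int_0^tc_w^2 .
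\]
Since $n$ is increasing, $\int_0^tn\le t\int_0^1n=(e-3/2)t\le1.22t$.
\end{proof}

\subsection{Deleting Both Vertices: Proving Theorem~\ref{thm:corr}}

The next lemma turns a variance bound into a multiplicative correlation bound.

\begin{lemma}\label{lem:sym}
If $L_1,L_2$ are random variables in $[0,1]$, then
\[
\E[e^{-L_1}]\,\E[e^{-L_2}]\le\E[e^{-L_1-L_2}]\exp\big(0.35\Var(L_1-L_2)\big).
\]
\end{lemma}

\begin{proof}
Let $N=e^{-(L_1+L_2)/2}$ and $W=L_1-L_2$. Let $(N',W')$ be an independent copy, and put $D=(W-W')/2\in[-1,1]$. The left side is $\E[NN'e^{-D}]$. Exchanging the two copies shows that it equals $\E[NN'\cosh D]$. By Cauchy--Schwarz, this is at most $\E[N^2](1+\E[\sinh^2D])^{1/2}$. Finally, $\E[\sinh^2D]\le\sinh^2(1)\,\E[D^2]\le0.7\Var(W)$.
\end{proof}

We also need an estimate for a single neighbor of $u$ and $v$. For functions $a,b\ge0$ on $[0,t]$, define
\[
\rho(a,b):=\int_0^tb(s)\,e^{-\int_0^sb}\,\big(e^{\int_s^ta}-1\big)\,ds .
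\]

\begin{lemma}[proven in \S\ref{pf:single}]\label{lem:single}
If $t\le1$, $0\le a\le z\le2/5$ and $0\le b\le z'\le2/5$, then
\[
\rho(a,b)+\rho(b,a)+0.22\,t\int_0^t(a-b)^2\le t^2\Big(\frac{z^2+z'^2}2+0.21(z^4+z'^4)\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Let $H=K-u-v$, and write $a_w=r_{uw}$ and $b_w=r_{vw}$. Set
\[
L_u=\sum_w\int_0^ta_w(s)\one[w\in S_s(H)]\,ds,\qquad F_u=e^{-L_u},
\]
and define $L_v,F_v$ likewise from $b_w$. Both $L_u$ and $L_v$ lie in $[0,1]$. Consider the first ring of an edge $uw$ or $vw$ at which $w$ is free in the run on $H$. Until then the runs on $K$ and $H$ select the same edges, and that ring matches $u$ or $v$. Conditioning on the run on $H$ gives $\Pr[u,v\in S_t(K)]=\E[F_uF_v]$. Lemmas~\ref{lem:var} and~\ref{lem:sym} now yield
\begin{equation}\label{eq:cov}
\Pr[u,v\in S_t(K)]\ge\E[F_u]\,\E[F_v]\exp\Big(-0.22\,t\sum_w\int_0^t(a_w-b_w)^2\Big).
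\end{equation}

It remains to compare $\E[F_u]$ with $\Pr[u\in S_t(K)]$. The latter equals $\E[F_u^+]$, where $F_u^+$ is defined like $F_u$ from the run on $K-u$. Apply Lemma~\ref{lem:path} to the vertex $v$ of $K-u$. Let $\Delta_1$ be the integral of $a_{d_v(s)}(s)$ over the times $s\le t$ at which there has been exactly one move. Let $\Delta_2$ be the same integral over the times at which the number of moves is odd and at least $3$. Then $F_u^+\le F_ue^{\Delta_1+\Delta_2}$. Since also $F_u^+\le1$,
\[
F_u^+\le F_u^+e^{-\Delta_2}+\Delta_2\le F_ue^{\Delta_1}+\Delta_2 .
\]
A first move from $v$ to $w$ can occur only at the first ring of $vw$. If it occurs at time $s$, then $\Delta_1\le\int_s^ta_w$. The clocks at $v$ are independent of the run on $H$, so
\[
\E[F_ue^{\Delta_1}]\le(1+\rho_u)\,\E[F_u],\qquad\text{where }\rho_u:=\sum_w\rho(a_w,b_w).
\]
Let $\sigma_u^2=\sum_wz_{uw}^2\le2/5$, and define $\sigma_v$ likewise. For $k\ge2$, the norm bound on $\bm Z^{k-2}$ gives $(\bm Z^k)_{uv}\le\sigma_u\sigma_v$. So by \eqref{eq:moves},
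\[
\E[\Delta_2]\le\sum_{j=3,5,\dots}(\bm Z^{j+1})_{uv}\frac{t^{j+1}}{(j+1)!}\le\Big(\cosh1-\frac32\Big)t^2\sigma_u\sigma_v\le0.0431\,t^2\sigma_u\sigma_v .
\]
We have $\Pr[u\in S_t(K)]\ge1/2$, and $1-y\ge e^{-1.02y}$ for $0\le y\le0.035$. It follows that
\[
\E[F_u]\ge\Pr[u\in S_t(K)]\,\frac{1-0.0862\,t^2\sigma_u\sigma_v}{1+\rho_u}\ge\Pr[u\in S_t(K)]\exp\big(-\rho_u-0.088\,t^2\sigma_u\sigma_v\big).
\]
Insert this and the same bound for $v$ into \eqref{eq:cov}. Using $2\sigma_u\sigma_v\le\sigma_u^2+\sigma_v^2$ and applying Lemma~\ref{lem:single} to each $w$ completes the proof.
\end{proof}

\section{RCRS Positive Result}\label{sec:rcrs}

Call an edge \emph{light} if $x_e\le0.51$ and \emph{heavy} otherwise. Let $G_0$ be the graph of light edges, and let $\partial_0(u)$ be the set of light edges at $u$. For a light edge of value $x$, define
\begin{equation}\label{eq:param}
\eta=\frac{3x}{5+4x},\qquad z=(1-\eta)x,\qquad Y(t)=xt-\frac{zt^2}2 .
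\end{equation}
We add the edge as a subscript when needed. Both $\eta$ and $z$ increase with $x$, so $\eta\le0.22$ and $z\le2/5$. The function $Y$ is increasing and concave on $[0,1]$, with $Y(1)\le0.32$. Let $q(t)=1/(1+t)$. In the vanishing regime, this is the probability that a vertex at which \eqref{eq:frac} is tight is free at time $t$ \citep{MMN}.

\begin{lemma}[proven in \S\ref{pf:calc}]\label{lem:calc}
For $0<x\le0.51$ and $t\in[0,1]$, the following hold.
\begin{enumerate}
\item[(a)] $\psi(z)\le x\ln(1+\eta)$.
\item[(b)] $(1+Y(t))^2\ge e^{zt}$.
\item[(c)] If $0\le\Lambda\le0.22(1-x)$, then
\[
(x-z)t+z(1+t)\int_0^tq(s)^2e^{-(1-x-\Lambda)(t-s)}\,ds\ge(1+\Lambda t^2)\,Y(t).
\]
\end{enumerate}
\end{lemma}

We run the process of Section~\ref{sec:corr} on $G_0$ during $[0,1]$, with rates
\begin{equation}\label{eq:rates}
r_e(t)=\frac{z_e\,q(t)^2}{\max\{q(t)^2,P_e(t)\}},
\end{equation}
where $P_e(t)$ is the probability that both endpoints of $e$ are free at time $t$. This is well defined. Substituting \eqref{eq:rates} into the forward equation for the law of the matching gives a finite system of differential equations with a Lipschitz right side. Its unique solution determines continuous deterministic rates $r_e\le z_e$.

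Edge $e$ is selected at time $t$ with probability density
\begin{equation}\label{eq:flow}
r_e(t)P_e(t)=z_e\min\{q(t)^2,P_e(t)\}.
\end{equation}
Let $R_e(t)=\int_0^tr_e$. Let $A_e(t)$ be the probability that both endpoints of $e$ are free at time $t$ in the run on $G_0-e$, with the same clocks. They are both free in $G_0$ exactly when this happens and $e$ has not rung. Hence
\begin{equation}\label{eq:PA}
P_e(t)=e^{-R_e(t)}A_e(t).
\end{equation}

\begin{lemma}\label{lem:avail}
Let $e=uv$ be light. Put $\Lambda_u=\sum_{f\in\partial_0(u)\setminus e}x_f\eta_f$, and define $\Lambda_v$ likewise. For all $t\in[0,1]$ we have $P_e(t)\ge q(t)^2$ and
\begin{equation}\label{eq:avail}
A_e(t)\ge q(t)^2\prod_{w\in\{u,v\}}\Big(1+Y_e(t)+\frac{\Lambda_w\,t(1-t)}{1+\Lambda_wt^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Drop the subscript $e$, and let $\beta=\min_{t\in[0,1]}P(t)/q(t)^2\le1$. Note that $\Lambda_u\le0.22(1-x)$, and that $\sum_{f\in\partial_0(u)\setminus e}z_f\le1-x-\Lambda_u$. By \eqref{eq:flow}, each edge $f$ is selected by time $t$ with probability at most $z_ft/(1+t)$. Therefore
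\[
\Pr[u\in S_t(G_0)]\ge q(t)\big(1+\Lambda_ut+(x-z)t\big).
\]
The runs on $G_0$ and $G_0-e$ agree until $e$ is selected. So if $u$ is free at time $t$ in $G_0$, it is also free in $G_0-e$. It is also free in $G_0-e$ on the disjoint event that $e$ is selected at some time $s\le t$ and no other edge at $u$ rings in $(s,t]$. By \eqref{eq:flow}, this event has probability at least $\beta z\int_0^tq(s)^2e^{-(1-x-\Lambda_u)(t-s)}ds$. Lemma~\ref{lem:calc}(c) then gives
\begin{equation}\label{eq:marg}
\Pr[u\in S_t(G_0-e)]\ge q(t)\big(1+\Lambda_ut+\beta(1+\Lambda_ut^2)Y(t)\big)\ge\frac12 .
\end{equation}
By Lemma~\ref{lem:calc}(a), the concavity of the logarithm and \eqref{eq:frac},
\[
\exp\Big(t^2\sum_{f\in\partial_0(u)\setminus e}\psi(z_f)\Big)\le(1+\Lambda_u)^{t^2}\le1+\Lambda_ut^2 .
\]
The same bounds hold at $v$. As $G$ is simple, $u$ and $v$ are non-adjacent in $G_0-e$, so Theorem~\ref{thm:corr} applies and gives
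\begin{equation}\label{eq:beta}
A(t)\ge q(t)^2\prod_{w\in\{u,v\}}\Big(1+\beta Y(t)+\frac{\Lambda_w\,t(1-t)}{1+\Lambda_wt^2}\Big).
\end{equation}
It remains to show that $\beta=1$. Take $t$ attaining the minimum, and write $Y=Y(t)$. By \eqref{eq:PA}, \eqref{eq:beta}, the bound $R(t)\le zt$ and Lemma~\ref{lem:calc}(b), we have $\beta\ge(1+\beta Y)^2/(1+Y)^2$. This rearranges to $(1-\beta)(1-\beta Y^2)\le0$. Since $Y<1$, we get $\beta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rcrs}]
We may assume that the edges arrive at independent uniform times in $[0,1]$, since the scheme can generate their order statistics itself. The scheme drops all heavy edges. It keeps a light edge $e$ arriving at time $t$ with probability $r_e(t)e^{-R_e(t)}/x_e\le1$, and runs greedy on the active edges it keeps. Their arrival times have the joint law of the first rings in the process above, and later rings of an edge never have any effect. By \eqref{eq:flow} and Lemma~\ref{lem:avail}, edge $e$ is selected with probability $z_e\int_0^1q^2=(1-\eta_e)x_e/2$.
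\end{proof}

\section{FO-CRS Positive Results}\label{sec:fo}

\subsection{Reaching One Half by Postponing Edges}

For a light edge $e$, let $\Sigma_e$ be the sum of $x_f^2$ over the light edges $f\ne e$ that share an endpoint with $e$.

\begin{theorem}\label{thm:half}
For every input there is a distribution over orderings under which the greedy CRS satisfies $\Pr[e\in\M\mid X_e=1]\ge\frac12+0.003\,\Sigma_e$ for each light edge, and $\Pr[e\in\M\mid X_e=1]\ge0.505$ for each heavy edge.
\end{theorem}

We continue the process of Section~\ref{sec:rcrs} past time $1$. The clock of each light edge $e$ now runs at rate $x_e$. It stops for good as soon as one of the following holds:
\begin{enumerate}
\item[(S1)] the probability $1-e^{-R_e(t)}$ that $e$ has rung reaches $x_e$;
\item[(S2)] the probability that $e$ has been selected reaches $0.505\,x_e$.
\end{enumerate}
Neither holds at time $1$. The stopping times are deterministic and finite, and can be defined one after another in increasing order.

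To obtain an ordering, give each light edge $e$ an independent arrival time with density $r_e(t)e^{-R_e(t)}/x_e$. By (S1), this density has total mass at most $1$. With the remaining probability, $e$ gets no arrival time. We process the edges with arrival times in increasing time, then the heavy edges, and then the rest. As before, the arrival times of the active edges have the law of the first rings. So the first part of the greedy run is the clock process.

The next lemma says that an edge recovers after time $1$ what the attenuation took from it.

\begin{lemma}[proven in \S\ref{pf:recover}]\label{lem:recover}
For $0<x\le0.51$ there is $m_0\in(0,0.41]$ such that
\[
1-(1-\eta)\int_0^1\frac{dt}{(1+Y(t))^2}\ge m_0\qquad\text{and}\qquad\frac{(1+Y(1))^2}4\,m_0e^{-m_0}\ge\frac\eta2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Heavy edges are pairwise disjoint. By (S2) and a union bound, both endpoints of a heavy edge are free at its turn with probability at least $1-2\cdot0.49\cdot0.505>0.505$.

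Now let $e=uv$ be light, and drop the subscript. If its clock is stopped by (S2), we are done, since $\Sigma_e\le1.02$. Assume that it is stopped by (S1). Let $p=1-e^{-R(1)}$, and let $m=1-p/x$ be the probability that $e$ arrives after time $1$. The clock stops at time $1+\mu$, where
\[
\mu=\frac1x\ln\frac{1-p}{1-x}\le\frac{x-p}{x(1-x)}=\frac m{1-x}.
\]
Both endpoints are free at time $1$ with probability $(1-p)A(1)$. After that, the adjacent edges have total rate at most $2(1-x)$. So $e$ is selected during $(1,1+\mu]$ with probability at least
\[
(1-p)A(1)\int_0^\mu xe^{-x\tau}e^{-2(1-x)\tau}\,d\tau\ \ge\ A(1)(x-p)e^{-(1-x)\mu}.
\]
This is Jensen's inequality for the measure $xe^{-x\tau}d\tau$ on $[0,\mu]$, which has mass $(x-p)/(1-p)$ and, once normalized, mean at most $\mu/2$. Add the probability $z/2$ of selection by time $1$, and use \eqref{eq:avail} at $t=1$. We get
\begin{equation}\label{eq:total}
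\Pr[e\in\M\mid X_e=1]\ge\frac{1-\eta}2+\frac{(1+Y(1))^2}4\,me^{-m}.
\end{equation}

We next bound $m$ from below. By \eqref{eq:flow}, \eqref{eq:PA} and Lemma~\ref{lem:avail}, we have $p=\int_0^1re^{-R}=z\int_0^1q^2/A$. Let $\Lambda=\Lambda_u+\Lambda_v\le0.44$, and put
\[
h(t)=\Lambda\,t(1-t)\Big(1-\frac{2t^2}9\Big)\le0.11,\qquad\text{so that}\qquad\int_0^1h=\frac{7\Lambda}{45}.
\]
By \eqref{eq:avail}, $A/q^2\ge(1+Y)(1+Y+h)$. As $1+Y+h\le1.43$,
\[
\frac{q^2}A\le\frac1{(1+Y)^2}\Big(1-\frac h{1+Y+h}\Big)\le\frac1{(1+Y)^2}-\frac h{1.43\,(1+Y(1))^2}.
\]
Using $1-\eta\ge0.78$ and Lemma~\ref{lem:recover}, we obtain
\[
m\ge m_1:=m_0+\frac{0.084\,\Lambda}{(1+Y(1))^2},\qquad\text{where }m_1\le0.45 .
\]
The function $me^{-m}$ increases on $[0,1]$, and its derivative is at least $0.35$ on $[0,0.45]$. So \eqref{eq:total} and Lemma~\ref{lem:recover} give
\[
\Pr[e\in\M\mid X_e=1]\ge\frac12+\frac{0.35\cdot0.084}4\,\Lambda .
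\]
Finally, $x_f\eta_f\ge0.42x_f^2$ for each light edge $f$. Thus $\Lambda\ge0.42\,\Sigma_e$, and the last term is at least $0.003\,\Sigma_e$.
\end{proof}

\subsection{The Lexicographic Order: Proving Theorem~\ref{thm:lex}}

We use the order of \citet{MMN}. Each vertex $w$ draws an independent uniform seed $\theta_w\in[0,1]$. Edges are sorted by their smaller seed, and then by their larger seed. Thus the edges at any one vertex appear in increasing order of the other endpoint's seed. Their analysis of the vanishing regime leads to the functions
\[
\hat q(s,t)=\frac{e^s}{e^s+e^t-1},\qquad Q(s,t)=\hat q(s,t)\,\hat q(t,s).
\]
Direct calculation shows that, on $[0,1]^2$,
\begin{equation}\label{eq:Q}
\int_0^tQ(s,t')\,dt'=1-\hat q(s,t),\qquad\int_0^1\!\!\int_0^1Q=c^*,\qquad Q\ge e^{-2}.
\end{equation}

Given the seeds, we \emph{keep} each edge $uv$ independently with a probability $\pi_{uv}(\theta_u,\theta_v)=\pi_{vu}(\theta_v,\theta_u)$, to be chosen below. The other edges go to the end of the order, where they can only add to the matching. We ignore them from now on.

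For a subgraph $H$, let $T_w(H)$ be the seed of the partner of $w$ in the run on $H$, or $\infty$ if $w$ has none. Fix $e=uv$ and $s,t\in[0,1]$. For a subgraph $H$ avoiding $u$, define
\[
I_w(H)=\one[\theta_w<t,\ T_w(H)>s],\qquad F_u(H)=\prod_{w\in V(H)\setminus v}\big(1-x_{uw}\,\pi_{uw}(s,\theta_w)\,I_w(H)\big).
\]
Define $F_v(H)$ by exchanging $u$ with $v$ and $s$ with $t$. Let $A_{uv}(s,t)$ be the probability that $u$ and $v$ are free when $e$ is reached, given $\theta_u=s$ and $\theta_v=t$. Put $H_0=G-u-v$. The runs on $G$ and $H_0$ agree until $u$ or $v$ is matched, so just as in Section~\ref{sec:corr},
\begin{equation}\label{eq:cavity}
A_{uv}(s,t)=\E[F_u(H_0)F_v(H_0)].
\end{equation}

Call a path $u=w_0,w_1,\dots,w_k$ \emph{descending} if $\theta_{w_1}<t$ and $\theta_{w_{i+1}}<\theta_{w_{i-1}}$ for $1\le i<k$, where $\theta_{w_0}=s$. If the seeds of $w_1,\dots,w_k$ are independent and uniform, this has probability
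\[
\gamma_k(s,t)=\frac{t^{\lceil k/2\rceil}\,s^{\lfloor k/2\rfloor}}{\lceil k/2\rceil!\,\lfloor k/2\rfloor!}.
\]

\begin{lemma}[proven in \S\ref{pf:fixed}]\label{lem:fixed}
The functions $\pi_{uv}$ can be chosen so that $\pi_{uv}A_{uv}=\min\{Q,A_{uv}\}$ for every edge $uv$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lex}]
Choose $\pi$ as in Lemma~\ref{lem:fixed}. Then $\Pr[e\in\M\mid X_e=1]\ge\iint\min\{Q,A_{uv}\}$. Let $\bm X$ be the weighted adjacency matrix of $G-e$. Let $\sigma_u^2=\sum_{f\in\partial(u)\setminus e}x_f^2$, and define $\sigma_v$ likewise. We bound the mean and the variance of $F_u(H_0)$.

\emph{The mean.} Condition only on $\theta_u=s$. By the choice of $\pi$, \eqref{eq:frac} and \eqref{eq:Q}, the probability that $u$ is not matched to a vertex of seed below $t$ is at least $\hat q(s,t)$. This probability is at most $\E[F_u(G-u)]$, as that product omits only the factor for the edge $e$. Moreover,
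\[
F_u(G-u)-F_u(H_0)\le\sum_{w\ne v}x_{uw}\,\one[I_w(H_0)=1,\ I_w(G-u)=0].
\]
If the last event occurs, Lemma~\ref{lem:path} gives an odd path of active edges from $v$ to $w$, processed in that order, whose last edge precedes $uw$. Reversing it and prepending $uw$ gives a descending path of even length from $u$ to $v$. Since $(\bm X^k)_{uv}\le\sigma_u\sigma_v$ for $k\ge2$,
\begin{equation}\label{eq:lexmean}
\E[F_u(H_0)]\ge\hat q(s,t)-\sigma_u\sigma_v\sum_{i\ge1}\gamma_{2i}(s,t).
\end{equation}

\emph{The variance.} Delete a vertex $y$ from $H_0$, and set $I_y(H_0-y)=0$. We claim that at most two indicators $I_w$ change, and at most one if $t<s$. The greedy matching depends only on the relative order of adjacent edges, so we may equally well sort by the larger seed first. If $\theta_w<s$, then $T_w>s$ says that $w$ is free after the edges whose larger seed is below $s$. If $\theta_w>s$, it says that $w$ is free after the edges whose smaller seed is below $s$. Each of these edge sets is a prefix of one of the two orders. By Lemma~\ref{lem:path}, at most one indicator changes in each of the two groups. When $t<s$, the indicators in the second group are all zero. This proves the claim.

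If $I_w$ changes and $x_{uw}>0$, Lemma~\ref{lem:path} also gives a descending path $u,w,\dots,y$ whose edges after the first are active (possibly $w=y$). By \eqref{eq:frac}, the expected number of such $y$ for a given $w$ is at most $\Gamma(s,t):=\sum_{k\ge1}\gamma_k(s,t)$. Apply Lemma~\ref{lem:es} with $k=1$, where the set for $y$ holds its seed and the random choices on its edges. We obtain
\[
\Var(F_u(H_0))\le\big(1+\one[s<t]\big)\,\Gamma(s,t)\,\sigma_u^2
\]
for $s\ne t$. Together with the same bound at $v$, this gives
\begin{equation}\label{eq:lexcov}
|\Cov(F_u(H_0),F_v(H_0))|\le\sqrt{2\,\Gamma(s,t)\Gamma(t,s)}\;\sigma_u\sigma_v\le\frac{\Gamma(s,t)+\Gamma(t,s)}{\sqrt2}\,\sigma_u\sigma_v .
\end{equation}

All of $F_u,F_v,\hat q$ lie in $[0,1]$, and $\gamma_{2i}$ is symmetric. Hence \eqref{eq:cavity}, \eqref{eq:lexmean} and \eqref{eq:lexcov} imply
\[
A_{uv}(s,t)\ge Q(s,t)-\sigma_u\sigma_v\Big(2\sum_{i\ge1}\gamma_{2i}(s,t)+\frac{\Gamma(s,t)+\Gamma(t,s)}{\sqrt2}\Big).
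\]
We have $\sum_{i\ge1}\iint\gamma_{2i}=\frac14+\frac1{36}+\frac1{576}+\dots\le0.28$ and $\iint\Gamma=\frac12+\frac14+\frac1{12}+\frac1{36}+\frac1{144}+\dots\le0.871$. So $\iint\min\{Q,A_{uv}\}\ge c^*-1.8\,\sigma_u\sigma_v\ge c^*-0.9(\sigma_u^2+\sigma_v^2)$. Finally, $\sigma_u^2$ and $\sigma_v^2$ are at most $\max_fx_f$ by \eqref{eq:frac}.
\end{proof}

\subsection{Mixing the Two Orders: Proving Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=0.0033$. With probability $1-\delta$, use the ordering of Theorem~\ref{thm:half}. With probability $\delta$, use the ordering of Theorem~\ref{thm:lex} for the graph $G_0$ of light edges, followed by the heavy edges. An active heavy edge is selected with probability at least $0.505(1-\delta)>0.503$. An active light edge $e$ is selected with probability at least
\[
(1-\delta)\Big(\frac12+0.003\,\Sigma_e\Big)+\delta\big(c^*-0.9\,\Sigma_e\big)\ge\frac12+\delta\Big(c^*-\frac12\Big)>0.50003,
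\]
because $0.003(1-\delta)>0.9\delta$ and $c^*>0.5101$.
\end{proof}

\appendix

\section{Deferred Proofs from Section~\ref{sec:corr}}

\subsection{Proof of Lemma~\ref{lem:single}}\label{pf:single}

Assume $t>0$. Let $A=\int_0^ta$ and $B=\int_0^tb$, and assume by symmetry that $d:=A-B\ge0$. Put
\[
J_a=\int_0^ta(s)e^{-\int_0^s(a+b)}ds,\qquad J_b=\int_0^tb(s)e^{-\int_0^s(a+b)}ds .
\]
Then $J_a+J_b=1-e^{-A-B}$ and $J_b\le1-e^{-B}$. Since $e^A\ge e^B$,
\[
\rho(a,b)+\rho(b,a)=e^AJ_b+e^BJ_a-(1-e^{-B})-(1-e^{-A})\le(e^A-1)(1-e^{-B}).
\]
The inequality $\sinh y\le ye^{y^2/6}$ for $y\ge0$ bounds the last expression by $ABe^\xi$, where
\[
\xi=\frac d2+\frac{A^2+B^2}{24}=\frac d2+\frac{d^2}{24}+\frac{AB}{12}.
\]
As $A\le2/5$, we have $\xi\le0.214$, so $e^\xi\le1+1.12\xi\le1+0.59d+0.1AB$. By AM--GM, $0.59\,ABd\le0.28d^2+0.32A^2B^2$. Hence
\[
\rho(a,b)+\rho(b,a)\le AB+0.28d^2+0.42A^2B^2 .
\]
Now $d^2\le t\int_0^t(a-b)^2$ and $0.42A^2B^2\le0.21t^2(z^4+z'^4)$. So it suffices to prove
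\[
AB+\frac t2\int_0^t(a-b)^2\le t^2\,\frac{z^2+z'^2}2 .
\]
View $a$ and $b$ as random variables on $[0,t]$ under the uniform measure, with means $\bar a$ and $\bar b$. The left side divided by $t^2$ is
\[
\frac{\bar a^2+\bar b^2}2+\frac{\Var(a-b)}2\le\Big(\frac{\bar a^2}2+\Var(a)\Big)+\Big(\frac{\bar b^2}2+\Var(b)\Big).
\]
Since $\Var(a)\le\bar a(z-\bar a)$, the first bracket is at most $z\bar a-\bar a^2/2\le z^2/2$. Likewise, the second is at most $z'^2/2$.\qed

\section{Deferred Proofs from Section~\ref{sec:rcrs}}

\subsection{Proof of Lemma~\ref{lem:calc}}\label{pf:calc}

\emph{Part (a).} We have $\ln(1+\eta)\ge2\eta/(2+\eta)=6x/(10+11x)$ and $z=x(5+x)/(5+4x)$. So it suffices to show that
\[
(0.588+0.21z^2)\,U\le6(5+4x)^2,\qquad\text{where }U=(10+11x)(5+x)^2=250+375x+120x^2+11x^3 .
\]
Since $U\le10(5+4x)^2$, we get $0.21z^2U\le2.1x^2(5+x)^2\le64x^2$. On the other hand, for $x\le0.51$,
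\[
6(5+4x)^2-0.588\,U=3+19.5x+25.44x^2-6.468x^3\ge(11+38+25-4)x^2\ge64x^2 .
\]

\emph{Part (b).} In terms of $\eta$,
\begin{equation}\label{eq:eta}
x=\frac{5\eta}{3-4\eta},\qquad z=\frac{5\eta(1-\eta)}{3-4\eta},\qquad Y(1)=\frac{5\eta(1+\eta)}{2(3-4\eta)}.
\end{equation}
Using $\ln(1+y)\ge2y/(2+y)$ and $(1+0.9\eta)(6-5.5\eta+2.5\eta^2)\le6$, we get
\begin{equation}\label{eq:logY}
2\ln(1+Y(1))\ge\frac{10\eta(1+\eta)}{6-5.5\eta+2.5\eta^2}\ge\frac53\,\eta\,(1+1.9\eta).
\end{equation}
This is at least $z$, because $(1+1.9\eta)(3-4\eta)\ge3(1-\eta)$ for $\eta\le0.22$. The function $2\ln(1+Y(t))$ is concave and vanishes at $0$, so it is at least $zt$ on $[0,1]$.

\emph{Part (c).} Let $c=\Lambda(1+1.2x)$. Then $c\le\Lambda+x$ and $c\le0.22(1-x)(1+1.2x)\le2/9$. Write $Y(t)=(x-z)t+z(t-t^2/2)$. Since $x-z=3xz/(5+x)\le0.6xz$ and $t\le2(t-t^2/2)$,
\[
(1+\Lambda t^2)Y(t)\le(x-z)t+z(1+ct^2)(t-t^2/2).
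\]
It is therefore enough to prove that
\[
\int_0^tq(s)^2e^{-(1-c)(t-s)}\,ds\ge g(t):=\frac{(1+ct^2)(t-t^2/2)}{1+t}.
\]
As $g(0)=0$, this follows once we show $g'+(1-c)g\le q^2$. Differentiating and dropping a non-positive term in $c^2$ gives
\[
(1+t)^2\big(g'+(1-c)g\big)\le1-\frac{t^3}2+c\,C(t),\qquad C(t)=-t+\tfrac52t^2+\tfrac32t^3-t^4-\tfrac12t^5 .
\]
Since $c\le2/9$, it suffices that $C(t)\le\frac94t^3$, which follows from $1-\frac52t+\frac34t^2+t^3+\frac12t^4\ge0$. This polynomial is convex on $[0,1]$. Its tangent line at $t=0.6$ is $0.1036-0.088t$, which is positive on $[0,1]$.\qed

\section{Deferred Proofs from Section~\ref{sec:fo}}

\subsection{Proof of Lemma~\ref{lem:recover}}\label{pf:recover}

Take $m_0=\eta\,(2.11-0.19\eta-4.8\eta^2)$. This increases with $\eta\in(0,0.22]$, and lies in $(0,0.41]$.

For the first inequality, use $(1+Y)^{-2}\le1-2Y+3Y^2$ and
\[
\int_0^1(2Y-3Y^2)=x-\frac z3-x^2+\frac34xz-\frac3{20}z^2=xJ,\qquad J:=\frac{2+\eta}3-x\,(0.4+0.45\eta+0.15\eta^2).
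\]
These give $1-(1-\eta)\int_0^1(1+Y)^{-2}\ge\eta+zJ$. From \eqref{eq:eta} and $\eta\le0.22$, we have $x\le\frac53\eta(1+2\eta)$ and $z\ge\frac53\eta(1+\eta/3)$. Thus
\[
J\ge\frac{2+\eta}3-\frac53\eta(1+2\eta)(0.4+0.5\eta)\ge\frac23-\frac\eta3-2.54\eta^2>0,
\]
and
\[
\eta+zJ\ge\eta+\frac53\eta\Big(\frac23-\frac\eta9-2.84\eta^2\Big)\ge m_0 .
\]

The second inequality is equivalent to
\begin{equation}\label{eq:goal}
2\ln(1+Y(1))-m_0+\ln\frac{m_0}{2\eta}\ge0 .
\end{equation}
Write $m_0/(2\eta)=1.055(1-y)$, where $y=(0.19\eta+4.8\eta^2)/2.11\le0.13$. In this range $\ln(1-y)\ge-1.075y$, so
\[
\ln\frac{m_0}{2\eta}\ge0.0535-0.097\eta-2.45\eta^2 .
\]
By \eqref{eq:logY}, $2\ln(1+Y(1))\ge1.666\eta+3.16\eta^2$. Hence the left side of \eqref{eq:goal} is at least
\[
0.0535-0.541\eta+0.9\eta^2+4.8\eta^3 .
\]
This polynomial is convex for $\eta\ge0$. Its tangent line at $\eta=0.14$ is at least $0.0095-0.007\eta$, which is positive on $[0,0.22]$.\qed

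\subsection{Proof of Lemma~\ref{lem:fixed}}\label{pf:fixed}

The families $\pi$ of measurable keep probabilities form a complete metric space under
\[
\|\pi-\pi'\|=\max_{uv}\,\sup_{s,t}\,e^{-20(s+t)}\,|\pi_{uv}(s,t)-\pi'_{uv}(s,t)| .
\]
Map $\pi$ to the family $Q/\max\{Q,A_{uv}\}$, where $A_{uv}$ is given by \eqref{eq:cavity}. A fixed point has the required property, so it suffices to show that this map is a contraction.

Couple the runs on $H_0$ under $\pi$ and $\pi'$, using the same seeds, the same edge states, and one uniform variable per edge to decide whether it is kept. Suppose that $I_w(H_0)$ differs between the runs. Take the first edge at $w$ that is selected in exactly one of them. It is active, and its other endpoint has seed below $s$. Either it is kept in exactly one run, or its other endpoint is free in exactly one run when it is processed. In the second case, repeat the argument at that endpoint. Each edge found precedes the previous one, and is the first disagreement at the vertex where it was chosen, so no vertex is repeated. Prepending $uw$, we obtain a descending path whose edges after the first are active, and whose last edge is kept in exactly one run.

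Use paths of length one to account for the change in $\pi_{uw}$ itself. It follows that the expected absolute change in $F_u(H_0)$ is at most
\[
\sum_{k\ge1}\ \sum_{w_1,\dots,w_k}\ \prod_{i=1}^kx_{w_{i-1}w_i}\cdot\E\Big[\one[\text{the path is descending}]\;e^{20(\theta_{w_{k-1}}+\theta_{w_k})}\Big]\,\|\pi-\pi'\| ,
\]
where the inner sum is over paths from $w_0=u$ into $H_0$. Integrating over $\theta_{w_k},\theta_{w_{k-1}},\dots,\theta_{w_1}$ in turn bounds the expectation by $20^{-k}e^{20(s+t)}$. By \eqref{eq:frac}, the products of edge values sum to at most $1$ for each $k$. The same bound holds for $F_v(H_0)$, so
\[
|A_{uv}(s,t)-A'_{uv}(s,t)|\le\frac2{19}\,e^{20(s+t)}\,\|\pi-\pi'\| .
\]
By \eqref{eq:Q}, the function $A\mapsto Q/\max\{Q,A\}$ is $e^2$-Lipschitz. Since $2e^2/19<1$, the map is a contraction.\qed

\end{document}
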